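\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Central poles and root numbers of the exterior cube $L$-functions of $GL(7)$ and $GL(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twisted exterior cube $L$-functions of cuspidal representations of $GL(7)$ and $GL(8)$ are continued meromorphically by Eisenstein series on $E_7$ and $E_8$. We prove that the completed functions have no pole on the critical line, over any number field and with no local hypothesis. The same holds for the $L$-function of $\wedge^2\otimes\mathrm{std}$ on $GL(5)\times GL(3)$. The main case is the central point for representations of orthogonal type. There we identify Shahidi's local factors with the Artin factors and deduce that the root number is $+1$. Arthur's classification for quasi-split classical groups is used.
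\end{abstract}

\section{Introduction}

Let $F$ be a number field and $\mathbb A$ its ring of ad\`eles. We fix a unitary cuspidal representation $\Pi=\Pi_1\otimes\Pi_2$ of $H(\mathbb A)$, where $H=GL(n_1)\times GL(n_2)$, and a representation $r_1$ of the dual group. Writing $V_1,V_2$ for the standard representations of the two factors, we consider three cases:
$$
\begin{array}{lll}
\mathrm{I}: & (n_1,n_2)=(7,1), & r_1=\wedge^3V_1\otimes V_2;\\
\mathrm{II}: & (n_1,n_2)=(8,1), & r_1=\wedge^3V_1\otimes V_2;\\
\mathrm{III}: & (n_1,n_2)=(5,3), & r_1=\wedge^2V_1\otimes V_2.
\end{array}
$$
The degrees are $35$, $56$ and $30$. In \cite{Sh90}, Shahidi defined local factors at every place and proved the functional equation of the completed function $L(s,\Pi,r_1)$.

Langlands' conjectures predict that this function has no pole in the strip $0<\mathrm{Re}\,s<1$. Kim observed in \cite{K99} that the relevant Eisenstein series has a pole in the right half-plane only when the inducing representation is self-conjugate. For a self-conjugate representation, he excluded poles by showing that some local component of the residue cannot be unitary; see \cite{K08} for the exceptional groups. This local argument is not suited to the point $s=1/2$. For example, when $\Pi_1$ is orthogonal on $GL(8)$ with trivial central character, its Satake parameters also lie in $Sp(8,\mathbb C)$, and for symplectic representations a residue at $s=1/2$ is expected. The object of this article is to settle the question at that point.

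\begin{thm}\label{main}
In each of the cases I, II, III, the completed function $L(s,\Pi,r_1)$ has no pole on the line $\mathrm{Re}\,s=1/2$.
\end{thm}

Local factors have no zeros, so the same is true of the partial $L$-functions. For $GL(6)$, the poles of the partial exterior cube $L$-function were studied by Ginzburg and Rallis through an integral representation \cite{GR}. For self-dual representations of $GL(7)$, the spin lifting of Chenevier and Gan \cite{CG} expresses the partial exterior cube $L$-function, up to a quadratic twist, as a twisted symmetric square divided by the zeta function of $F$. This does not decide the question when the denominator vanishes at $1/2$.

We say that $\Pi$ is \emph{orthogonal} if the partial symmetric square $L$-functions of $\Pi_1$ and $\Pi_2$ both have a pole at $s=1$. For a character this means that its square is trivial. The Eisenstein series shows that a pole at $1/2$ is simple and that it forces $\Pi$ to be orthogonal, up to a twist which does not change the $L$-function. Theorem \ref{main} then follows from the next statement.

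\begin{thm}\label{sign}
Suppose that $\Pi$ is orthogonal. At every place, Shahidi's $L$- and $\varepsilon$-factors for $r_1$ are the Artin factors given by the local Langlands correspondence. Moreover $\varepsilon(1/2,\Pi,r_1)=1$, so that the order of $L(s,\Pi,r_1)$ at $s=1/2$ is even.
\end{thm}

For the standard and Rankin--Selberg $L$-functions, the triviality of orthogonal root numbers is due to Lapid \cite{La} and Arthur \cite{Ar}. Once the local factors are identified, our case reduces to theirs by Deligne's formula \cite{De}.

For the exterior and symmetric squares, Henniart identified the local factors up to a root of unity \cite{He10}. Cogdell, Shahidi and Tsai removed that ambiguity by proving a stability theorem \cite{CST}. Since we are after a sign, we cannot allow any root of unity. We obtain the exact equality without stability: we first treat monomial parameters by a globalization with a single non-abelian finite place, and we then reduce to that case by Brauer's theorem. The idea of combining Brauer's theorem with non-Galois descent for cohomological representations is due to Harris \cite{Ha}.

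One more ingredient is needed. In the constant term, a pole of $L(s,\Pi,r_1)$ at $1/2$ could be hidden by a pole at $3/2$. We exclude this by a bound on the exponents of unitary representations, proved in the appendix, which requires no tempered place.

We use Theorems 1.4.2 and 1.5.1--1.5.3 of \cite{Ar}, completed by \cite{AGIKMS}. They rest on the stabilization of the twisted trace formula, and in particular on the twisted weighted fundamental lemma; our results have the same dependence. We do not treat the real points of $]0,1[$ other than $1/2$. This is discussed in \ref{comments}.

\tableofcontents

\section{Notation and review of the local factors}

\subsection{The three Levi subgroups}\label{levi}

Let $G$ be the split simply connected group of type $E_7$ in cases I and III, and of type $E_8$ in case II. Let $P=MN$ be the standard maximal parabolic subgroup with $M$ of type $A_6$, $A_7$ or $A_4\times A_2$ respectively. Let $\varpi$ and $\varpi^\vee$ be the corresponding fundamental weight and coweight.

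The group $\widehat M$ acts on the graded pieces of the Lie algebra of $\widehat N$ by irreducible representations $r_j$. The first one is faithful, and it identifies $\widehat M$ with the image of $\widehat H$ in the representation $r_1$ of the introduction. Thus we have a surjection $\iota:\widehat H\to\widehat M$, through which the other $r_j$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $r_2$ & $r_3$\\
\hline
I & $\wedge^6V_1\otimes V_2^{\otimes2}$ & none\\
\hline
II & $\wedge^6V_1\otimes V_2^{\otimes2}$ & $V_1\otimes\det V_1\otimes V_2^{\otimes3}$\\
\hline
III & $\wedge^4V_1\otimes\wedge^2V_2$ & $V_1\otimes\det V_1\otimes\det V_2$\\
\hline
\end{tabular}
\end{center}

The kernel of $\iota$ is the torus of scalars $(z,z^{-e})$, with $e=3,3,2$ in the three cases. Dually, $M$ is a closed subgroup of $H$ containing its derived group. We restrict the cusp forms of $\Pi$ to $M(\mathbb A)$ and fix a globally generic constituent $\sigma$. By definition, the factors of $\Pi$ for $r_j$ are those of $\sigma$.

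Replacing $\Pi$ by $(\Pi_1\otimes\mu)\otimes(\Pi_2\otimes\mu^{-e})$, for a unitary Hecke character $\mu$, does not change $\sigma$. Put
$$
\kappa=\det V_1\otimes(\det V_2)^{\otimes b},\qquad b=2,3,1\ \text{ in the three cases}.
$$
The character $\kappa$ is an isomorphism from $\ker\iota$ onto $\mathbb C^\times$. Therefore $\iota$ maps $\ker\kappa$ isomorphically onto $\widehat M$. By a twist of the above kind we can also arrange that the central characters satisfy $\omega_1\omega_2^{\,b}=1$. We then say that $\Pi$ is \emph{normalized}. The Satake parameters of a normalized representation lie in $\ker\kappa$.

\subsection{Shahidi's factors}\label{factors}

Let $k$ be a local field of characteristic $0$, $\psi$ a non-trivial additive character, and $\pi$ an irreducible generic representation of $H(k)$. We denote its Langlands parameter by $\phi_\pi$, and we put
$$
\delta(\pi)=\gamma(s,\pi,r_1,\psi)\,/\,\gamma(s,r_1\circ\phi_\pi,\psi).
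$$
The numerator is Shahidi's factor and the denominator is the Artin factor. They depend on $\psi$ in the same way. We use the following properties, from \cite{Sh85} and from Theorem 3.5 and \S7 of \cite{Sh90}.

\smallskip
(a) We have $\delta(\pi)=1$ if $k$ is archimedean, or if $\pi$ is a constituent of a principal series. In the archimedean case the $L$- and $\varepsilon$-factors are also the Artin factors.

\smallskip
(b) The $\gamma$-factors are multiplicative. If $\pi$ is a constituent of the representation induced from $\bigotimes_a\pi_a|\det|^{z_a}$, its $\gamma$-factor is a product of Shahidi factors of the $\pi_a$, in which $s$ is shifted by linear forms in the $z_a$. This defines $\gamma$ and $\delta$ for every irreducible $\pi$. In the $p$-adic case they depend only on the supercuspidal support.

\smallskip
(c) If $\Pi$ is cuspidal and $S$ is a sufficiently large finite set of places, then
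$$
L^S(s,\Pi,r_1)=\prod_{v\in S}\gamma(s,\Pi_v,r_1,\psi_v)\;L^S(1-s,\Pi,r_1^\vee).
$$
Applying the same theorem to each of the factors in (b), we obtain this equation also when $\Pi_1$ and $\Pi_2$ are isobaric sums of cuspidal representations.

\smallskip
(d) For $k$ $p$-adic and $\pi$ tempered, the $L$-factor is determined by the zeros of the $\gamma$-factor. Such factors are holomorphic for $\mathrm{Re}\,s>0$ in all cases of the theory \cite{HO}. In general $L$ and $\varepsilon$ are given by the product in (b), with the $\pi_a$ square integrable. In particular $L^{-1}$ and $\varepsilon$ are entire functions of the $z_a$. The completed function satisfies
$$
L(s,\Pi,r_1)=\varepsilon(s,\Pi,r_1)\,L(1-s,\Pi,r_1^\vee).
$$

\subsection{Orthogonal representations}\label{orth}

We say that a local representation $\pi$ is orthogonal if $\phi_\pi$ can be conjugated into $O(n_1,\mathbb C)\times O(n_2,\mathbb C)$. A self-dual cuspidal representation of $GL(n,\mathbb A)$ is either orthogonal or symplectic. In the second case $n$ is even, the central character is trivial, and the partial exterior square $L$-function has a pole at $s=1$.

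We use two facts about an orthogonal cuspidal representation of $GL(n,\mathbb A)$. All its local parameters are orthogonal, and the root number of its standard $L$-function is $1$. These are Theorems 1.4.2 and 1.5.3 of \cite{Ar}; for the second, see also \cite{La}.

\section{Consequences of a pole at the centre}

Put $I(s,\sigma)=\mathrm{Ind}_P^G(\sigma\otimes|\varpi|^s)$. The longest element of the Weyl group of $G$ is $-1$, so $P$ is self-associate. Let $w_0$ be the non-trivial element of its relative Weyl group. We choose conventions so that the global intertwining operator from $I(s,\sigma)$ to $I(-s,w_0\sigma)$ is
$$
M(s)=c(s)\bigotimes_vN_v(s),\qquad
c(s)=\prod_j\frac{L(js,\Pi,r_j)}{\varepsilon(js,\Pi,r_j)\,L(1+js,\Pi,r_j)} .
$$
Here $N_v(s)$ is Shahidi's normalized operator. At almost every place it sends the spherical vector to the spherical vector.

\subsection{Non-vanishing of the normalized operators}

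The argument for the next lemma is that of Zhang \cite{Zh}. We recall it because we do not want to assume that $N_v(s)$ is holomorphic.

\begin{lem}\label{nonzero}
At every $s_0\in\mathbb C$, the operator $N_v(s)$ has either a pole or a non-zero value.
\end{lem}

The representation $\sigma_v$ is generic, so it is a full standard module. Hence $I(s,\sigma_v)$ is induced from $\tau\otimes e^{\lambda(s)}$ on a parabolic subgroup $Q\subset P$, where $\tau$ is tempered and generic and $\lambda(s)=\nu+s\varpi$. Up to an invertible operator, $N_v(s)$ is the normalized operator $N_{Q'|Q}(\lambda(s))$, where $Q'=(Q\cap M)\overline N$.

Choose a parabolic subgroup $Q_0$, with the same Levi subgroup as $Q$, whose closed positive chamber contains $\mathrm{Re}\,\lambda(s_0)$. By Theorem 7.9 of \cite{Sh90}, we have up to a non-zero constant
$$
N_{\overline Q_0|Q_0}(\lambda)=N_{\overline Q_0|Q'}(\lambda)\,N_{Q'|Q}(\lambda)\,N_{Q|Q_0}(\lambda). \eqno(1)
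$$
A normalized operator of relative rank one for a tempered representation is holomorphic and unitary on the imaginary axis. In the open right half-plane it is a non-zero multiple of the convergent integral, by \ref{factors}(d).

The two outer factors on the right of (1) are products of such operators, for roots which are positive for $Q_0$. They are therefore holomorphic at $\lambda(s_0)$. At this point the left side is the product of an invertible operator, coming from the roots orthogonal to $\mathrm{Re}\,\lambda(s_0)$, and of a non-zero multiple of a convergent standard intertwining operator. It is thus non-zero. Hence the middle factor cannot tend to $0$ as $s\to s_0$, which proves the lemma.

\subsection{The normalizing factor and its poles}

\begin{prop}\label{reduction}
Suppose that $\Pi$ is normalized and that $L(s,\Pi,r_1)$ has a pole at $s=1/2$. Then this pole is simple and $\Pi$ is orthogonal.
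\end{prop}

Let $s_0$ be the largest pole of $L(s,\Pi,r_1)$ in $1/2+\mathbb Z_{\geq0}$. It exists because the Euler product converges in a half-plane. By this choice, $L(1+s_0,\Pi,r_1)$ is finite.

For $j\geq2$, the table of \ref{levi} shows that $r_j$ gives a standard, Rankin--Selberg or twisted exterior square $L$-function. The local exponents of $\Pi_1$ and $\Pi_2$ have absolute value less than $1/2$, and at the unramified places they are bounded away from $1/2$ by \cite{LRS}. So $L(s,\Pi,r_j)$ is finite and non-zero for $\mathrm{Re}\,s\geq2$, and the same holds for the standard $L$-function $L(s,\Pi,r_3)$ at $s=3/2$. Finally $L(s,\Pi,r_2)$ does not vanish at $s=1$, by \cite{Sh81} and \cite{Sh97}.

It follows that no denominator of $c(s)$ has a pole at $s_0$ and that no numerator vanishes there. Denote by $p(\cdot)$ the order of the pole at $s=s_0$. With Lemma \ref{nonzero} we obtain
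$$
p\bigl(M(s)\bigr)\ \geq\ p\bigl(L(s,\Pi,r_1)\bigr)+p\bigl(L(2s,\Pi,r_2)\bigr)\ \geq\ 1. \eqno(2)
$$

We now apply Langlands' results for a maximal parabolic subgroup and a cuspidal representation (\cite{MW95}, IV.3.11 and IV.3.12; see also \cite{K99}). A pole of $M(s)$ at a real point $s_0>0$ is simple, and it forces $w_0\sigma\simeq\sigma$. The residues of the Eisenstein series are square integrable, and the constant term embeds their space in a sum of copies of $I(-s_0,\sigma)$.

Thus at every finite place $I(-s_0,\sigma_v)$ has an irreducible unitary subrepresentation. Lemma \ref{exponent} of the appendix gives $s_0\leq17/16$, and so $s_0=1/2$. By (2), the pole of $L(s,\Pi,r_1)$ is simple and $L(s,\Pi,r_2)$ has no pole at $s=1$.

Since the longest Weyl element is $-1$, the relation $w_0\sigma\simeq\sigma$ says that almost every Satake parameter of $\sigma$ is conjugate in $\widehat M$ to its inverse. As $\Pi$ is normalized and $\ker\kappa\simeq\widehat M$, the same is true of the Satake parameters of $\Pi$ in $\widehat H$. By strong multiplicity one, $\Pi_1$ and $\Pi_2$ are self-dual.

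In cases I and III both $n_i$ are odd, so $\Pi$ is orthogonal. In case II, suppose that $\Pi_1$ is symplectic. Then $\omega_1=1$ and $\Pi_2^2=1$, so $L^S(s,\Pi,r_2)=L^S(s,\Pi_1,\wedge^2)$ has a pole at $s=1$. We have just excluded this, and the proof is complete.

\section{The local factors of an orthogonal representation}

In this section $k$ is a $p$-adic field, and the number fields which occur are auxiliary. The following proposition is proved in three steps.

\begin{prop}\label{local}
Let $\pi$ be an irreducible generic orthogonal representation of $H(k)$. Then Shahidi's $\gamma$-, $L$- and $\varepsilon$-factors of $\pi$ for $r_1$ are equal to those of $r_1\circ\phi_\pi$.
\end{prop}

\subsection{The monomial case}

We call an extension of fields a \emph{tower} if it is obtained by a succession of cyclic extensions of prime degree. No self-duality is assumed in this subsection.

\begin{lem}\label{tower}
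Let $F$ be a number field with a place $v$ such that $F_v=k$. Let $k'/k$ be a tower and $\chi$ a character of $W_{k'}$. There are a tower $K/F$ and a Hecke character $\xi$ of $K$ such that $\rho=\mathrm{Ind}_{W_K}^{W_F}\xi$ has the following two properties. Its restriction at $v$ is $\mathrm{Ind}_{W_{k'}}^{W_k}\chi$, and its restriction at every other finite place is a sum of characters.
\end{lem}

Write $k=k_0\subset\dots\subset k_m=k'$, with cyclic steps of prime degree. We construct $F=K_0\subset\dots\subset K_m=K$ so that $K_i$ has a single place above $v$, with completion $k_i$.

Suppose that $K_i$ has been constructed. Let $T_i$ be the set of primes of $K_i$ which have degree one over $F$ and which lie above a prime of $F$ unramified in $K_i$. This set has Dirichlet density one. We use the Grunwald--Wang theorem with ramification restricted to a set of density one (\cite{NSW}, Chapter IX, \S2); its special case does not occur in prime degree. It gives a cyclic extension $K_{i+1}/K_i$ of degree $[k_{i+1}:k_i]$, with completion $k_{i+1}$ above $v$, whose other ramified primes belong to $T_i$.

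Let $w\neq v$ be a finite place of $F$. By construction, at most one step of the tower is ramified above $w$, and it ramifies only at primes whose completion is $F_w$. Every completion of $K$ above $w$ is therefore unramified over a cyclic extension of $F_w$. In particular it is abelian over $F_w$.

The compact group $\prod_{u\nmid\infty}\mathcal O_u^\times$ embeds in the id\`ele class group of $K$. So there is a Hecke character $\xi$ which agrees with $\chi$ on the units at $v$ and is unramified at all other finite places. After a twist by a power of the norm, its component at $v$ is $\chi$.

For $u$ above $w\neq v$, the unramified character $\xi_u$ extends to $W_{F_w}$. Since $K_u/F_w$ is abelian, the representation induced by $\xi_u$ is a sum of characters. This proves the lemma.

\begin{lem}\label{monomial}
Let $\pi$ be an irreducible representation of $H(k)$. Suppose that the parameter of each member of its supercuspidal support is induced from a character through a tower. Then $\delta(\pi)=1$.
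\end{lem}

Choose $F$ and $v$, apply Lemma \ref{tower} to each member of the support, and take direct sums. We obtain a homomorphism $\rho:W_F\to\widehat H$. Cyclic automorphic induction (\cite{AC}, \cite{He12}) is compatible with the local correspondence at all places (\cite{HT}, Lemma VII.2.6, and \cite{He12}). It therefore attaches to $\rho$ an isobaric representation $\Pi$ of $H(\mathbb A)$, and $\Pi_v$ has the same supercuspidal support as $\pi$.

The partial $L$-functions of $(\Pi,r_1)$ and of $r_1\circ\rho$ are equal. The first satisfies \ref{factors}(c), and the second satisfies the functional equation of Artin--Hecke $L$-functions. Comparing the two gives
$$
\prod_w\delta(\Pi_w)=1.
$$
By \ref{factors}(a), every factor with $w\neq v$ is $1$. Hence $\delta(\pi)=\delta(\Pi_v)=1$.

\subsection{Components of regular self-dual representations}

Let $F$ be totally real, with two distinct finite places $v$ and $v'$ such that $F_v=k$. We say that a self-dual cuspidal representation $\Pi$ of $H(\mathbb A)$ is \emph{good} if each factor $\Pi_i$ with $n_i>1$ satisfies two conditions. Its infinitesimal character at every real place consists of distinct integers, and its component at $v'$ is square integrable.

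\begin{lem}\label{brauer}
If $\Pi$ is good, then $\delta(\Pi_v)=1$.
\end{lem}

Choose a finite Galois extension $l/k$ such that the parameters of the supercuspidal support of $\Pi_v$ are unramified twists of representations of $\mathrm{Gal}(l/k)$. By Lemma 4.1.2 of \cite{CHT} there is a solvable Galois extension $E/F$ with the following properties. Its completions above $v$ are isomorphic to $l$. It is split at the real places, and at all finite places other than $v$ where $\Pi$ is ramified. In particular it is totally real and split at $v'$.

We first check that $\Pi$ has a base change $\Pi_K$ to every intermediate field $K$, whether or not $K$ is Galois over $F$. This is clear for a character, so take a factor with $n_i>1$. Up to a twist by a power of the norm, $\Pi_i$ is regular algebraic. It has a semisimple $\ell$-adic representation $R_i$, compatible with the local correspondence away from $\ell$, monodromy included (\cite{BGHT}, \S1, and \cite{Ca}).

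The restriction of $R_i$ to the Galois group of $E$ is semisimple. It is indecomposable on a decomposition group above $v'$, and so it is irreducible. It is automorphic by solvable base change \cite{AC}. Now $E/K$ is a solvable Galois extension of totally real fields. By the descent lemma of \cite{BGHT}, \S1, an essentially self-dual representation which becomes irreducible and automorphic over $E$ is already automorphic over $K$. This gives $\Pi_K$.

The local parameters of $\Pi_K$ are the restrictions of those of $\Pi$. At finite places this follows by varying $\ell$. At real places it holds because $\Pi$ and $\Pi_K$ have the same base change to $E$, in which these places split.

By Brauer's theorem we can write, in the representation ring of $\mathrm{Gal}(E/F)$,
$$
1=\sum_am_a\,\mathrm{Ind}_{K_a}^F\theta_a,
$$
where the $m_a$ are integers, the groups $\mathrm{Gal}(E/K_a)$ are nilpotent and the $\theta_a$ are characters. Let $\Pi_a$ be obtained from $\Pi_{K_a}$ by twisting the second factor by $\theta_a$. This twists $r_1$ by $\theta_a$, so
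$$
L^S(s,\Pi,r_1)=\prod_aL^S(s,\Pi_a,r_1)^{m_a},
$$
and similarly for $r_1^\vee$.

Apply \ref{factors}(c) to both sides, using the additive character $\psi\circ\mathrm{tr}_{K_a/F}$ over $K_a$. We obtain a relation between products of Shahidi's $\gamma$-factors. The Artin factors satisfy the same relation, because they are inductive up to Langlands' $\lambda$-factors, and the product of the $\lambda$-factors of $K_a/F$ over all places is $1$. Dividing one relation by the other gives
$$
\prod_w\delta(\Pi_w)=\prod_w\prod_a\prod_{u|w}\delta(\Pi_{a,u})^{m_a}, \eqno(3)
$$
where $w$ runs over the places of $F$ and $u$ over those of $K_a$. We compare the two sides place by place.

If $w$ is archimedean or $\Pi_w$ is unramified, all the terms attached to $w$ are $1$, by \ref{factors}(a).

If $w\neq v$ is finite and $\Pi_w$ is ramified, then $w$ splits completely in $E$. Its contribution to the right side is $\delta(\Pi_w)$ raised to the power $\sum_am_a[K_a:F]=1$. This cancels its contribution to the left side.

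If $u$ lies above $v$, the supercuspidal support of $\Pi_{a,u}$ corresponds to unramified twists of irreducible representations of a subgroup of $\mathrm{Gal}(E/K_a)$. This subgroup is nilpotent. An irreducible representation of a finite nilpotent group is induced from a character of a subgroup, and every subgroup is subnormal. So Lemma \ref{monomial} applies, and $\delta(\Pi_{a,u})=1$.

What remains of (3) is $\delta(\Pi_v)=1$, as asserted.

\subsection{The general case}

We now prove Proposition \ref{local}. Each of the two components of $\phi_\pi$ can be written
$$
\phi_0\oplus\bigoplus_a\bigl(\phi_a|\cdot|^{z_a}\oplus\phi_a^\vee|\cdot|^{-z_a}\bigr), \eqno(4)
$$
where $\phi_0$ is a multiplicity-free sum of irreducible orthogonal parameters and the $\phi_a$ are irreducible and tempered. We let the $z_a$ vary and denote the corresponding representation by $\pi_z$. It is tempered when $z$ is purely imaginary.

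Fix a totally real field $F$ with places $v,v'$ as above. We claim that, for a dense set of imaginary $z$, the representation $\pi_z$ is the component at $v$ of a good representation. The two factors of $H$ can be treated separately. A quadratic character of $k^\times$ extends to a global quadratic character. This settles a factor with $n=1$, and for odd $n$ it allows us to assume that (4) has trivial determinant.

If $n$ is odd, put $G'=Sp(n-1)$. If $n=8$, let $G'$ be the quasi-split group $SO(8)$ attached to a quadratic character which equals the determinant of (4) at $v$ and is trivial at $v'$ and at the real places. In both cases $G'$ has discrete series at the real places.

At $v'$, fix a discrete series representation of $G'$ whose $n$-dimensional parameter is irreducible. For odd $n$ we take the Steinberg representation. For $n=8$ we take as parameter the tensor product of an irreducible two-dimensional representation of $W_{F_{v'}}$ of determinant $1$ with the four-dimensional irreducible representation of $SL(2,\mathbb C)$. At the real places, fix an algebraic representation of $G'$ with regular highest weight, such that the $n$ integers forming its infinitesimal character differ pairwise by at least $2$.

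Let $Z$ be a small open box of imaginary $z$. The tempered representations of $G'(k)$ whose parameter is (4) for some $z\in Z$ form a set of positive Plancherel measure. By the Plancherel density theorem (\cite{Shin}, Theorem 4.8), there is a discrete automorphic representation of $G'$ with the following properties. Its component at $v$ lies in this set, its component at $v'$ is the chosen one, and its real components are discrete series with the chosen infinitesimal character. We impose nothing at the other places.

Consider its Arthur parameter (\cite{Ar}, Theorem 1.5.2). The gaps in the infinitesimal character force this parameter to be generic. Its cuspidal constituents are self-dual and regular algebraic up to a twist, so they are tempered at the finite places \cite{Ca}. Its localizations at $v$ and $v'$ are therefore the parameters of the local components (\cite{Ar}, Theorem 1.5.1). The one at $v'$ is irreducible, so the global parameter is a single cuspidal representation of $GL(n)$. This proves the claim.

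By Lemma \ref{brauer}, $\delta(\pi_z)=1$ for a dense set of imaginary $z$. Both $\gamma$-factors are rational functions of $q^{-s}$ and of the $q^{-z_a}$, where $q$ is the order of the residue field. They are therefore equal for all $z$.

For imaginary $z$ both $L$-factors are determined by the zeros of the $\gamma$-factor. So they are equal, and then so are the $\varepsilon$-factors. By \ref{factors}(d) these equalities extend analytically to all $z$. This ends the proof of Proposition \ref{local}.

\section{The root number and the central point}

\subsection{The root number}

We prove Theorem \ref{sign}. The local components of $\Pi$ are orthogonal by \ref{orth}. The assertion on local factors is thus Proposition \ref{local} together with \ref{factors}(a). In particular the factors for $r_1$ and $r_1^\vee$ coincide, so that
$$
L(s,\Pi,r_1)=\varepsilon(s,\Pi,r_1)\,L(1-s,\Pi,r_1).
$$
It remains to compute the sign.

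We use Deligne's theorem \cite{De}, in the form given in Proposition 5.2 of \cite{GGP}. It says that an orthogonal local parameter of determinant $1$ has root number $1$ if it lifts to the spin group.

Put $\mathcal G=O(n_1,\mathbb C)\times O(n_2,\mathbb C)$. The restriction of $r_1$ to $\mathcal G$ is orthogonal. We claim that we can add to it copies of $V_1$, of $V_2$ and of quadratic characters of $\mathcal G$, in such a way that the sum $U$ has determinant $1$ and $\mathcal G\to SO(U)$ lifts to $\mathrm{Spin}(U)$. This amounts to the vanishing of the Stiefel--Whitney classes $w_1(U)$ and $w_2(U)$.

The group $H^2(B\mathcal G,\mathbb Z/2)$ is spanned by the classes $w_2(V_i)$ and by products of classes of degree one. The classes of degree one correspond to the quadratic characters $\eta$ of $\mathcal G$. We first add $V_i$ whenever $w_2(V_i)$ occurs in $w_2(r_1)$. We then add the determinant of the sum, which makes $w_1$ vanish. At this stage $w_2$ is a sum of products of classes of degree one. If $\eta,\eta'$ have classes $x,x'$, the representations $\eta\oplus\eta$ and $\eta\oplus\eta'\oplus\eta\eta'$ have $w_1=0$, and their classes $w_2$ are $x^2$ and $x^2+xx'+x'^2$. Adding such representations makes $w_2$ vanish, which proves the claim.

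By Deligne's theorem, $\varepsilon(1/2,U\circ\phi_{\Pi_v},\psi_v)=1$ at every place. Take the product over $v$. The summand $r_1$ contributes $\varepsilon(1/2,\Pi,r_1)$. A summand $V_i$ contributes $\varepsilon(1/2,\Pi_i)$, which is $1$ by \ref{orth}. A character of $\mathcal G$ contributes the root number of a product of powers of $\omega_1$ and $\omega_2$. This is a Hecke character of order at most $2$, so its root number is $1$. Hence $\varepsilon(1/2,\Pi,r_1)=1$, and the theorem is proved.

\subsection{Holomorphy on the critical line}

We prove Theorem \ref{main}. Twisting $\Pi_2$ by $|\det|^{it}$ translates $s$ by $it$, so it is enough to consider $s=1/2$. By \ref{levi} we may then assume that $\Pi$ is normalized.

Suppose that $L(s,\Pi,r_1)$ has a pole at $1/2$. By Proposition \ref{reduction} this pole is simple and $\Pi$ is orthogonal. By Theorem \ref{sign} its order is even. This contradiction ends the proof.

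\subsection{Comments on the remaining poles}\label{comments}

Theorem \ref{main} is only a part of the conjectured holomorphy in the critical strip. The sign of the functional equation says nothing about a pair of real poles $s_0,1-s_0$ with $s_0\neq1/2$, and we make no claim about these.

The groups $E_7$ and $E_8$ also give the $L$-functions of $\wedge^2V_1\otimes V_2$ for $(n_1,n_2)=(6,2)$, $(7,2)$ and $(5,4)$. Our argument does not exclude a central pole for them. Indeed, if $\Pi_1$ is orthogonal and $\Pi_2$ is symplectic, then $r_1$ is of symplectic type, so nothing forces the root number to be $1$. On the other hand $L(s,\Pi,r_2)$ has no reason to have a pole at $s=1$. What distinguishes cases I, II and III is that one of these two obstructions is always present.

\section{Appendix: exponents of unitary representations}

Here $k$ is a $p$-adic field, unramified over $\mathbb Q_p$, with $p$ large enough in terms of $G$. This holds at almost all places of a number field. Let $\mathcal O$ be its ring of integers, $t$ a uniformizer and $q$ the order of the residue field.

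Write $\overline{\mathfrak n}=\bigoplus_{j=1}^3\overline{\mathfrak n}_j$, where $\varpi^\vee$ acts on $\overline{\mathfrak n}_j$ with weight $-j$. Let $d_j$ be the dimension of $\overline{\mathfrak n}_j$. Let $e_j$ be the dimension of the kernel on $\overline{\mathfrak n}_j$ of a regular nilpotent element of $\mathfrak m$. It is the number of irreducible summands of $\overline{\mathfrak n}_j$ under a principal $SL(2)$ of $M$. We find:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $(d_j)$ & $(e_j)$ & $\langle\varpi,\varpi^\vee\rangle$ & $s_{\max}=\sum_jje_j\,/\,2\langle\varpi,\varpi^\vee\rangle$\\
\hline
I & $35,7,0$ & $5,1,0$ & $7/2$ & $1$\\
\hline
II & $56,28,8$ & $6,4,1$ & $8$ & $17/16$\\
\hline
III & $30,15,5$ & $6,3,1$ & $15/2$ & $1$\\
\hline
\end{tabular}
\end{center}

\begin{lem}\label{exponent}
Let $\tau$ be an irreducible generic representation of $M(k)$ with unitary central character, and let $s$ be real. If $I(-s,\tau)$ has an irreducible unitary subrepresentation $X$, then $s\leq s_{\max}$.
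\end{lem}

We use the characters of congruence subgroups introduced by Rodier \cite{Ro} and by M{\oe}glin and Waldspurger \cite{MW87}. Let $B$ be the Killing form, which is perfect on $\mathfrak g(\mathcal O)$, and let $\psi$ have conductor $\mathcal O$. Put $K_n=\exp(t^n\mathfrak g(\mathcal O))$, with Iwahori decomposition $K_n=N_nM_n\overline N_n$. For $f\in\mathfrak m(\mathcal O)$, the formula
$$
\xi_n(\exp x)=\psi\bigl(t^{-2n}B(f,x)\bigr)
$$
defines a character of $K_n$ which is trivial on $N_n$ and $\overline N_n$.

Since $\tau$ is generic, a regular nilpotent orbit has a non-zero coefficient in its local character expansion. We take $f\in\mathfrak m(\mathcal O)$ in such an orbit. Then $\xi_n|_{M_n}$ occurs in $\tau$ for all large $n$ (loc.\ cit.). Let $X_n$ be the $\xi_n$-eigenspace of $X$, which is finite-dimensional, and let $\mathrm{pr}_n$ be the orthogonal projection onto it.

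For an even integer $m>0$, put $a_m=(m\varpi^\vee)(t)$. This element is central in $M$ and contracts $N$. Frobenius reciprocity gives a surjective $P$-map
$$
\lambda:X\to\tau\otimes\delta_P^{1/2}|\varpi|^{-s},
$$
where $\delta_P$ is the modulus character. On the target, $a_m$ acts by a scalar $c_m$ with
$$
|c_m|=q^{\,m\left(s\langle\varpi,\varpi^\vee\rangle-\frac12\sum_jjd_j\right)}. \eqno(5)
$$

Fix $m$, and take $n\geq6m$ large. We show that $c_m$ is an eigenvalue of $\mathrm{pr}_n\,a_m$ on $X_n$. There is a vector of $X$ which transforms by $\xi_n$ under $M_n$ and is not killed by $\lambda$. After applying a high power of $a_m$, we may assume that it is fixed by $\overline N_n$. On such a vector $\mathrm{pr}_n$ is the average over $N_n$, and this does not change its image under $\lambda$. So $\lambda(X_n)\neq0$. The same remark gives $\lambda(\mathrm{pr}_n\,a_mx)=c_m\lambda(x)$ for $x\in X_n$. Hence $c_m$ is an eigenvalue, and we let $x\in X_n$ be an eigenvector of norm $1$.

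The vector $a_mx$ is fixed by the compact group
$$
J=a_m\overline N_na_m^{-1}=\exp\Bigl(\bigoplus_jt^{\,n-jm}\,\overline{\mathfrak n}_j(\mathcal O)\Bigr).
$$
Give $J$ total mass $1$. By the Cauchy--Schwarz inequality,
$$
|c_m|^2=|\langle a_mx,x\rangle|^2\leq\Bigl\|\int_Jux\,du\Bigr\|^2=\int_J\langle ux,x\rangle\,du. \eqno(6)
$$

An element $u=\exp y$ of $J$ lies in $G(\mathcal O)$, so it normalizes $K_n$. The vector $ux$ transforms under $K_n$ by the character attached to $\mathrm{Ad}(u)f$. It is therefore orthogonal to $x$ unless $\mathrm{Ad}(u)f\equiv f$ modulo $t^n\mathfrak g(\mathcal O)$. Since $2(n-3m)\geq n$, this condition is equivalent to $[y,f]\in t^n\mathfrak g(\mathcal O)$.

The map $\mathrm{ad}\,f$ has rank $d_j-e_j$ on $\overline{\mathfrak n}_j$. By the theory of elementary divisors, the set of $u\in J$ satisfying the condition has measure at most
$$
C\,q^{-m\sum_jj(d_j-e_j)},
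$$
where $C$ depends only on $f$. Together with (5) and (6), this gives
$$
q^{\,m\left(2s\langle\varpi,\varpi^\vee\rangle-\sum_jje_j\right)}\leq C
$$
for every even $m>0$. Letting $m$ tend to infinity, we obtain $s\leq s_{\max}$, which ends the proof.

\end{document}
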